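\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Su}{\mathbf{S}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Wf}{\mathsf{W}}
\newcommand{\HBU}{\textup{\textsf{HBU}}}
\newcommand{\WHBU}{\textup{\textsf{WHBU}}}
\newcommand{\RCAo}{\textup{\textsf{RCA}}_{0}^{\omega}}
\newcommand{\FIVEo}{\Pi^{1}_{1}\textup{-\textsf{CA}}_{0}^{\omega}}

\begin{document}
\title[The Vitali covering theorem and the Suslin functional]
{On the Vitali covering theorem and the Suslin functional: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann and Sanders have shown that the Vitali covering theorem has a realiser, a
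so-called $\Lambda$-functional, which adds no computational power to the Suslin
functional $\Su$, in the sense of Kleene's schemes S1--S9. We give a short and
self-contained proof of this theorem. Our realiser simply searches the
$\Su$-computable sequences for one that covers enough of Cantor space. The search
succeeds because, for almost all $g$, every set of positive measure that is
semi-computable in $\Su$ and $g$ has an element computable in $\Su$ alone. We prove
this by approximating computations with analytic sets. As an application, we reprove
that the Vitali principle $\WHBU$ does not imply the Heine--Borel principle $\HBU$
over $\FIVEo$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Any $F:C\to\N$ attaches a neighbourhood $[\overline{f}F(f)]$ to each point $f$ of
Cantor space $C$. By the Heine--Borel theorem, finitely many of these neighbourhoods
cover $C$. The Vitali covering theorem asks only for a sequence of them that covers
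\emph{almost all} of $C$. Functionals that produce the centres from $F$ are called
\emph{$\Theta$-functionals} in the first case and \emph{$\Lambda$-functionals} in the
second.

\smallskip

Neither kind is computable in a functional of type two (\cite{NS1,NS2}), but the two
behave quite differently in the presence of the Suslin functional $\Su$. Every
$\Theta$-functional combines with $\Su$ to compute new functions (\cite{N18}), whereas
Normann and Sanders establish the following as the main theorem of
\cite[\S4.3]{NS3}.

\begin{thm}\label{main}
There is a $\Lambda$-functional $\Lambda$ such that every $f:\N\to\N$ computable in
$\Lambda$ and $\Su$ is computable in $\Su$.
\end{thm}

The aim of this paper is to give a simpler proof. The obstacle is that an application
of $\Lambda$ has a subcomputation for \emph{every} $h\in C$, so nested applications
bring in parameters that are not computable in $\Su$.

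\smallskip

The proof in \cite{NS3}, which is the only one known to us, has two layers. The first
is Normann's measure-theoretic uniformity for $\Su$ (\cite{N20}). It uses a coded
hierarchy of $C$-sets, recursions on codes that compute measures and Borel
approximations, the Sacks--Tanaka theorems, and admissible sets. The second is a
transfinite recursion that builds the values of $\Lambda$ together with a system of
sets of measure one. It is outlined in \cite{NS3} by reference to a longer
construction for $\exists^{2}$ in \cite{NS2}. We use neither layer, and rely instead on
two observations.
\begin{enumerate}
\item[(a)] \emph{Computations in $\Su$ have analytic approximations.} The answer `there
is a path' is a $\Sigma^{1}_{1}$-fact, and the answer `there is no path' can be
derived node by node. With these derivations made part of the computation, all stages
are $\Sigma^{1}_{1}$, and $\Su$ decides lower bounds on their measures directly. This
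yields a basis theorem with random parameters (Section~\ref{basis}).
\item[(b)] \emph{The values of $\Lambda$ need not be constructed.} We let $\Lambda$
search through \emph{all} sequences computable in $\Su$. One induction on computations
shows that the search succeeds whenever it is needed (Section~\ref{constr}).
\end{enumerate}
The resulting functional differs from the one in \cite{NS3}, since it is the
construction itself that is being simplified.

\smallskip

Section~\ref{prelim} lists the textbook facts that we assume, and Section~\ref{CTM}
contains the whole proof of Theorem~\ref{main}. In Section~\ref{RM}, we recover the
accompanying independence result from \cite{NS3}. In Section~\ref{disc}, we record
which ideas come from earlier work.

\section{Preliminaries}\label{prelim}
We fix notation in Section~\ref{nota} and recall some computability theory in
Section~\ref{comp}. The metatheory is \textsf{ZFC}.

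\subsection{Basic definitions}\label{nota}
We write $\overline{f}n$ for $\langle f(0),\dots,f(n-1)\rangle$, and code finite
sequences as numbers. The set of extensions of a binary string $\sigma$ in $C=2^{\N}$
is $[\sigma]$. We let $\m$ be the completed coin-toss measure on $C$ and on its powers.
The interleaving map $(g,h)\mapsto g\oplus h$ identifies $C\times C$ with $C$ and
preserves $\m$. Sections of a set of pairs $A$ are written $A_{x}=\{h:(x,h)\in A\}$.
Recall that analytic sets are measurable.

\smallskip

A \emph{path} for $y\in\N^{\N}$ is $p\in\N^{\N}$ such that $y(\overline{p}n)=0$ for all
$n$. The \emph{Suslin functional} is given by $\Su(y)=0$ if $y$ has a path, and
$\Su(y)=1$ otherwise.

\begin{defi}
A \emph{$\Lambda$-functional} maps each $F:C\to\N$ to a sequence $(f_{l})_{l\in\N}$ in
$C$ such that $\bigcup_{l}[\overline{f_{l}}F(f_{l})]$ has measure $1$.
\end{defi}

\subsection{Higher-order computability}\label{comp}
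`Computable' refers to Kleene's schemes S1--S9 (\cite{Kl,LN}), and a relation is
\emph{semi-computable} if it is the domain of a partial computable functional. We use
$\vec a$ for lists of numbers and $\vec x$ for finite lists from $\N^{\N}$. For a
$\Lambda$-functional, the scheme S8 reads\footnote{If $\Lambda$ is coded as an object
of pure type three, then $h$ ranges over $\N^{\N}$, and $l,j$ are read off from the
values at two fixed computable arguments outside $C$. This does not affect the proof,
as Lemma~\ref{typ}(c) covers those two arguments.}
\begin{equation}\label{S8}
\{e\}(\Lambda,\Su,l,j,\vec a,\vec x)
=\Lambda\big(\lambda h.\{e'\}(\Lambda,\Su,\vec a,\vec x,h)\big)(l)(j).
\end{equation}
This requires $\{e'\}(\Lambda,\Su,\vec a,\vec x,h)$ to terminate for all $h\in C$. No
other scheme introduces a new function argument.

\smallskip

Throughout, $M$ is the countable set of total functions computable in $\Su$. Thus
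$M=\{r_{d}:d\in I\}$, where $r_{d}=\lambda n.\{d\}(\Su,n)$ and $I$ is the set of $d$ for
which $r_{d}$ is total. Relations semi-computable in $\Su$ are closed under universal
number quantification, so $I$ is semi-computable in $\Su$. We freely use the recursion
theorem and the substitution of total computable functions for function arguments.
Beyond these, we need three standard facts (see \cite{G}, \cite[Ch.~VI]{H},
\cite[\S5.4]{LN}).
\begin{enumerate}
\item[(F1)] \emph{Kleene's basis theorem.} The functional $\Su$ decides
$\Sigma^{1}_{1}$-relations, uniformly in function parameters, and computes leftmost
paths. Hence every non-empty set that is $\Sigma^{1}_{1}$ in an element of $M$ has an
element in $M$.
\item[(F2)] \emph{Gandy selection.} For $R$ semi-computable in $\Su$, there is a partial
$\nu$ computable in $\Su$ such that if $(\exists n)R(n,\vec a,\vec x)$, then
$\nu(\vec a,\vec x)$ is defined and is such an $n$.
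\item[(F3)] \emph{Stage comparison.} There is a well-ordering $\prec$ of $I$ such that
$\{d':d'\prec d\}$ is computable in $\Su$, uniformly in $d\in I$. To obtain it, order
the $d\in I$ by the ordinal rank of the computation $\Su(r_{d})$, and break ties by
size.
\end{enumerate}

\section{Computability theory and measure theory}\label{CTM}
We prove two lemmas on analytic sets in Section~\ref{back}, the basis theorem in
Section~\ref{basis}, and Theorem~\ref{main} in Section~\ref{constr}.

\subsection{Background lemmas}\label{back}
The first lemma is classical (see \cite{T} and \cite[\S29]{Ke}). We include the short
proof.

\begin{lemma}\label{meas}
If $A\subseteq\N^{\N}\times C$ is $\Sigma^{1}_{1}$, then `$\m(A_{x})>q$' is a
$\Sigma^{1}_{1}$-relation of $x\in\N^{\N}$ and $q\in\Q$.
\end{lemma}
\begin{proof}
Write $g\in A_{x}$ as
$(\exists p)(\forall n)R(\overline{x}n,\overline{g}n,\overline{p}n)$ with $R$ computable.
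For $u\in\N^{\N}$, let $K^{u}_{n}$ be the clopen set of those $g$ for which some $s$ of
length $n$ satisfies $s(i)\leq u(i)$ for $i<n$ and
$R(\overline{x}i,\overline{g}i,\overline{s}i)$ for $i\leq n$. It suffices to show
\[
\m(A_{x})>q\ \leftrightarrow\
(\exists u\in\N^{\N})(\exists q'\in\Q)\big[q'>q\wedge(\forall n)(\m(K^{u}_{n})>q')\big].
\]
The sets $K^{u}_{n}$ decrease with $n$, and their intersection lies in $A_{x}$ by
K\"onig's lemma. This gives the implication from right to left.

Conversely, let $q<q'<\m(A_{x})$. As $\m$ is continuous along increasing unions, we can
choose $u(0),u(1),\dots$ in turn so that, for each $n$, the set of $g$ with a witness
$p$ satisfying $(\forall i<n)(p(i)\leq u(i))$ still has measure above $q'$. This set is
contained in $K^{u}_{n}$.
\end{proof}

The second lemma replaces one coordinate of a random point by an element of $M$.

\begin{lemma}\label{move}
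Let $A\subseteq C\times C$ be $\Sigma^{1}_{1}$ in an element of $M$. For almost every
$(g,h)\in A$, there is $f\in M$ with $(g,f)\in A$.
\end{lemma}
\begin{proof}
For a sequence $\mathbf{f}=(f_{i})_{i\in\N}$ in $C$, put
\[
A[\mathbf{f}]=\{(g,h)\in A:(\exists i)\,(g,f_{i})\in A\}.
\]
For almost every $(g,h)\in A$ we have $\m(A_{g})>0$, and then $(g,h)\in A[\mathbf{f}]$
for almost every $\mathbf{f}$. By Fubini's theorem, $\m(A[\mathbf{f}])=\m(A)$ for some
$\mathbf{f}$. So for each rational $q<\m(A)$, the set
$\{\mathbf{f}:\m(A[\mathbf{f}])>q\}$ is non-empty. It is $\Sigma^{1}_{1}$ in an element of
$M$ by Lemma~\ref{meas}, and hence has an element in $M$ by (F1). Now let $q$ tend to
$\m(A)$.
\end{proof}

\subsection{A basis theorem with random parameters}\label{basis}
We show that sets semi-computable in $\Su$ can be exhausted, up to a null set, by sets
to which Lemma~\ref{move} applies.

\smallskip

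First of all, fix $g\in C$ and consider two kinds of \emph{statements}, coded as
numbers.
\begin{itemize}
\item $\langle e,\vec a,b\rangle$ asserts that $\{e\}(\Su,\vec a,g)=b$.
\item $\Wf(e,\vec a,s)$ asserts that for every $p\in\N^{\N}$ extending $s$, some
$\{e\}(\Su,\overline{p}n,\vec a,g)$ is defined and non-zero.
\end{itemize}

\begin{defi}[Rules]\label{rules}
Statements are derived as follows. In (R2) and (R3), $e$ is the index for applying
$\Su$ to $\lambda n.\{e'\}(\Su,n,\vec a,g)$, and $y$ ranges over $\N^{\N}$.
\begin{enumerate}
\item[(R1)] Each of Kleene's schemes other than S8 is a rule with finitely many
premises, namely its immediate subcomputations.
\item[(R2)] If $y$ has a path, infer $\langle e,\vec a,0\rangle$ from the statements
$\langle e',n,\vec a,y(n)\rangle$, $n\in\N$.
\item[(R3)] Infer $\langle e,\vec a,1\rangle$ from $\Wf(e',\vec a,\langle\rangle)$ and
the statements $\langle e',n,\vec a,y(n)\rangle$, $n\in\N$.
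\item[(R4)] If $b\neq0$, infer $\Wf(e,\vec a,s)$ from $\langle e,s,\vec a,b\rangle$.
\item[(R5)] Infer $\Wf(e,\vec a,s)$ from the statements
$\Wf(e,\vec a,s*\langle n\rangle)$, $n\in\N$.
\end{enumerate}
Let $\Gamma_{g}(Z)$ be the set of statements that follow by one rule from premises in
$Z$. For an ordinal $\xi$, put $D^{\xi}_{g}=\bigcup_{\eta<\xi}\Gamma_{g}(D^{\eta}_{g})$.
\end{defi}

We write $|z|$ for the order type of a code $z$ for a well-ordering $<_{z}$ of a subset
of $\N$.

\begin{lemma}\label{stages}
The rules have the following properties.
\begin{enumerate}
\item[(a)] Every statement in $D^{\xi}_{g}$ is true.
\item[(b)] A set $Z$ closed under the rules contains every true
$\langle e,\vec a,b\rangle$.
\item[(c)] There is a $\Sigma^{1}_{1}$-relation of $c,g,z$ that is equivalent to
$c\in D^{|z|}_{g}$ whenever $z$ codes a well-ordering.
\end{enumerate}
\end{lemma}
\begin{proof}
Each rule preserves truth, which gives (a).

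For (b), use induction on the computation. The only case needing an argument is
$\Su(y)=1$, where all $\langle e',n,\vec a,y(n)\rangle$ are in $Z$ by the induction
hypothesis. If $\Wf(e',\vec a,\langle\rangle)\notin Z$, then (R5) lets us build $p$ with
$\Wf(e',\vec a,\overline{p}n)\notin Z$ for all $n$. By (R4), $p$ is a path for $y$, a
contradiction. So (R3) applies.

For (c), note that $\Gamma_{g}$ is monotone and that `$c\in\Gamma_{g}(Z)$' is
$\Sigma^{1}_{1}$ in $c,g,Z$. We have $c\in D^{|z|}_{g}$ if and only if there is a partial
map $\rho$ from statements to the field of $<_{z}$, defined at $c$, such that
\[
c'\in\Gamma_{g}\big(\{c'':\rho(c'')<_{z}\rho(c')\}\big)
\quad\text{for all }c'\in\operatorname{dom}\rho.
\]
For one direction, let $\rho$ record the stage at which a statement first appears. For
the other, use induction along $<_{z}$. The condition is $\Sigma^{1}_{1}$.
\end{proof}

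Secondly, let $\alpha$ be the supremum of the order types of the well-orderings in $M$.
It is a countable limit ordinal, and the ordinals below it are exactly those with a
code in $M$.

\begin{lemma}\label{close}
For almost every $g$, the set $D^{\alpha}_{g}=\bigcup_{\xi<\alpha}D^{\xi}_{g}$ is closed
under the rules.
\end{lemma}
\begin{proof}
Let $(E_{n})_{n\in\N}$ be a computable sequence of sets of statements. We claim that,
for almost every $g$,
\begin{equation}\label{bound}
\text{if $D^{\alpha}_{g}$ meets every $E_{n}$, then so does $D^{\xi}_{g}$ for some
$\xi<\alpha$.}
\end{equation}
Let $B^{\xi}_{n}$ be the set of $g$ such that $D^{\xi}_{g}$ meets each of
$E_{0},\dots,E_{n}$, and put $B^{\xi}=\bigcap_{n}B^{\xi}_{n}$. Fix a rational
$q<\m(B^{\alpha})$. Since $B^{\alpha}_{n}$ is the increasing union of the $B^{\xi}_{n}$
for $\xi<\alpha$, for each $n$ there is $z\in M$ such that
\[
z\text{ codes a well-ordering and }\m\big(B^{|z|}_{n}\big)>q.
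\]
By Lemmas~\ref{meas} and~\ref{stages}(c), $\Su$ decides this property of $n$ and $z$.
Gandy selection, applied to the indices $d\in I$, yields a sequence $(z_{n})_{n\in\N}$
of such codes that is computable in $\Su$. Their ordered sum lies in $M$, and so has
some order type $\xi<\alpha$. Then $\m(B^{\xi}_{n})>q$ for all $n$. As these sets
decrease with $n$, we get $\m(B^{\xi})\geq q$. Since $B^{\xi}\subseteq B^{\alpha}$ and
$q$ was arbitrary, \eqref{bound} follows.

Now let $g$ satisfy \eqref{bound} for all the countably many computable sequences, and
suppose the premises of a rule lie in $D^{\alpha}_{g}$. It suffices to show that they lie
in a single $D^{\xi}_{g}$ with $\xi<\alpha$. Finitely many premises are always bounded in
this way. For (R5), apply \eqref{bound} to
$E_{n}=\{\Wf(e,\vec a,s*\langle n\rangle)\}$. For (R2) and (R3), apply it to
$E_{n}=\{\langle e',n,\vec a,b\rangle:b\in\N\}$. By Lemma~\ref{stages}(a), the only
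element of this set in $D^{\alpha}_{g}$ is the premise
$\langle e',n,\vec a,y(n)\rangle$.
\end{proof}

Finally, we obtain the basis theorem. Note that the element provided by the following
definition is computable \emph{without} the parameters.

\begin{defi}
A list $\vec x$ is \emph{good} if every non-null subset of $C$ that is semi-computable
in $\Su$ and $\vec x$ has an element in $M$.
\end{defi}

\begin{thm}\label{good}
Almost every $g\in C$ is good.
\end{thm}
\begin{proof}
The sets semi-computable in $\Su$ and $g$ are the sections $P_{g}$ of the countably many
sets $P=\{(g,h):\{e\}(\Su,g\oplus h)=0\}$, so we may fix $e$. For $\xi<\alpha$, put
\[
A^{\xi}=\{(g,h):\langle e,0\rangle\in D^{\xi}_{g\oplus h}\}.
\]
By Lemmas~\ref{stages} and~\ref{close}, these countably many sets are contained in $P$,
are $\Sigma^{1}_{1}$ in elements of $M$, and cover $P$ up to a null set. Applying
Lemma~\ref{move} to each of them, we see that
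$N=\{(g,h)\in P:P_{g}\cap M=\emptyset\}$ is null. Hence $N_{g}$ is null for almost every
$g$. But $N_{g}=P_{g}$ whenever $P_{g}$ misses $M$.
\end{proof}

\subsection{The construction of the $\Lambda$-functional}\label{constr}
We first connect goodness to coverings.

\begin{lemma}\label{cover}
Let $\vec x$ be good, and let $G$ be partial computable in $\Su$ and $\vec x$ and defined
almost everywhere on $C$. Then the sets $[\overline{f}G(f)]$, for $f\in M\cap C$ in the
domain of $G$, cover almost all of $C$.
\end{lemma}
\begin{proof}
The countably many sets $P_{\sigma}=\{h\in[\sigma]:G(h)=|\sigma|\}$ cover almost all of
$C$, and hence so do the non-null ones among them. Each of those is semi-computable in
$\Su$ and $\vec x$, so it contains some $f\in M$. Then
$P_{\sigma}\subseteq[\sigma]=[\overline{f}G(f)]$.
\end{proof}

For the induction, we need a form of goodness that survives the addition of new
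arguments. Call $\vec x$ \emph{typical} if $(\vec x,g)$ is good for almost every
$g\in C$.

\begin{lemma}\label{typ}
Typical lists have the following properties.
\begin{enumerate}
\item[(a)] The empty list is typical.
\item[(b)] If $\vec x$ is typical, then any list computable in $\Su$ and $\vec x$ is
typical and good.
\item[(c)] If $\vec x$ is typical, then $(\vec x,h)$ is typical for every $h\in M$ and
for almost every $h\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) is Theorem~\ref{good}. Goodness passes from a list to any list computable in it
and $\Su$, which gives (b) and the first half of (c). For the second half,
$(\vec x,h\oplus g)$, and hence $(\vec x,h,g)$, is good for almost every pair $(h,g)$.
Now apply Fubini's theorem.
\end{proof}

We now define the functional. For $d\in I$, define $f_{d,i}\in M\cap C$ by
$f_{d,i}(j)=\min(1,r_{d}(\langle i,j\rangle))$. We call $d$ \emph{$k$-adequate} for a
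partial or total $F$ if all $F(f_{d,i})$ are defined and
\[
\m\Big(\bigcup_{i\in\N}\big[\overline{f_{d,i}}\,F(f_{d,i})\big]\Big)>1-2^{-k}.
\]
Fix any $\Lambda$-functional $\Xi$ to serve as a default. One exists by compactness and
the Axiom of Choice, and \cite{NS1} provides one without the latter. For $F:C\to\N$, put
\begin{equation}\label{lambda}
\Lambda(F)(\langle k,i\rangle)=
\begin{cases}
f_{d,i}&\text{if $d$ is the $\prec$-least $k$-adequate index for $F$,}\\
\Xi(F)(i)&\text{if no index is $k$-adequate for $F$.}
\end{cases}
\end{equation}
In either case, the points in row $k$ yield a set of measure above $1-2^{-k}$. Hence
$\Lambda$ is a $\Lambda$-functional.

\begin{thm}\label{sim}
There is a partial functional $\varphi$ computable in $\Su$ such that, for all typical
$\vec x$,
\[
\{e\}(\Lambda,\Su,\vec a,\vec x)=b\ \rightarrow\ \varphi(e,\vec a,\vec x)=b.
\]
\end{thm}
\begin{proof}
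We define $\varphi$ by the recursion theorem, coding lists of arguments as single
arguments. If $e$ is not an index for applying $\Lambda$, then $\varphi$ follows the
scheme given by $e$ and calls itself on the subcomputations. If $e$ is as in \eqref{S8}
with $l=\langle k,i\rangle$, put $G(h)\simeq\varphi(e',\vec a,\vec x,h)$ and consider the
following property of $d$:
\begin{quote}
$d\in I$, the value $G(f_{d',n})$ is defined for all $d'\preceq d$ and all $n$, and $d$
is the only index $d'\preceq d$ that is $k$-adequate for $G$.
\end{quote}
Adequacy is arithmetical in the points and their values. So by (F3), this property is
semi-computable in $\Su$, uniformly in all the data. We let $\varphi$ find such a $d$ by
Gandy selection and return $f_{d,i}(j)$.

\smallskip

We prove the implication by induction on the rank of the computation, for all typical
$\vec x$ simultaneously. The schemes other than \eqref{S8} introduce no function
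arguments, so these cases are immediate.

For \eqref{S8}, let $F(h)=\{e'\}(\Lambda,\Su,\vec a,\vec x,h)$. This is defined for all
$h\in C$, by computations of lower rank. By Lemma~\ref{typ}(c) and the induction
hypothesis,
\[
G(h)=F(h)\quad\text{for all $h\in M\cap C$ and for almost all $h\in C$.}
\]
As $\vec x$ is good, Lemma~\ref{cover} shows that the sets $[\overline{f}F(f)]$ with
$f\in M\cap C$ cover almost all of $C$. Finitely many of them cover a set of measure
above $1-2^{-k}$. Their centres, listed with repetitions, form a sequence computable in
$\Su$. Hence some index is $k$-adequate for $F$, and the first case of \eqref{lambda}
applies.

Let $d$ be the $\prec$-least such index. Since $F$ and $G$ agree on $M\cap C$, this $d$
is the unique index with the displayed property. So $\varphi$ returns
$f_{d,i}(j)=\Lambda(F)(l)(j)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
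Let $f=\lambda n.\{e\}(\Lambda,\Su,n)$ be total. The empty list is typical, so
$f=\lambda n.\varphi(e,n)$ by Theorem~\ref{sim}. Hence $f$ is computable in $\Su$.
\end{proof}

By Lemma~\ref{typ}(c), the same argument shows that for almost every $g\in C$, every
function computable in $\Lambda$, $\Su$ and $g$ is computable in $\Su$ and $g$.

\section{An application to Reverse Mathematics}\label{RM}
We now derive the independence result of \cite[\S4.3]{NS3}. It turns out to need only
the goodness of the empty list, and no $\Lambda$-functional at all.

\smallskip

The system $\FIVEo$ is Kohlenbach's base theory $\RCAo$ (\cite{Ko}) plus the existence of
$\Su$. For $\Psi:[0,1]\to\R^{+}$, consider the intervals $(t-\Psi(t),t+\Psi(t))$ with
$t\in[0,1]$. The principle $\HBU$ states that, for all $\Psi$, finitely many of them
cover $[0,1]$. The principle $\WHBU$ states that, for all $\Psi$ and $\varepsilon>0$,
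finitely many of them cover a set of measure at least $1-\varepsilon$.

\smallskip

The following lemma adapts an argument from \cite{N18}.

\begin{lemma}\label{bad}
There is a total $H:C\to\N$, computable in $\Su$, such that no finite union of sets
$[\overline{f}H(f)]$ with $f\in M\cap C$ contains $M\cap C$.
\end{lemma}
\begin{proof}
Take $g=\lambda n.0$ in Definition~\ref{rules} and drop the subscript. Let $\|c\|$ be the
least $\xi$ with $c\in\Gamma(D^{\xi})$, or $\infty$ if there is none. The ordinals
$\|c\|$ form an initial segment. Viewing elements of $C$ as binary relations on $\N$, let
$w\in C$ be the relation $\|c'\|<\|c\|$.

Given $f\in C$, let $\beta$ be the least ordinal above all ranks in its well-founded
part. Both this part and $\Gamma$ are decided by $\Su$. By recursion along the
well-founded part, we can therefore compute the sets $D^{\xi}$ for $\xi\leq\beta+1$,
uniformly in $\Su$ and $f$. This gives the values of $w$ at all pairs
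$\langle c',c\rangle$ with $\|c\|\leq\beta$. Let $H(f)=n+1$ for the least such pair $n$
with $f(n)\neq w(n)$, and let $H(f)=0$ if there is none.

Suppose $H(f)=0$. By induction, each $c$ with $\|c\|\leq\beta$ lies in the well-founded
part of $f$ and has rank $\|c\|$ there. So no $c$ has $\|c\|=\beta$, which means that
$D^{\beta}$ is closed under the rules. By Lemma~\ref{stages}, $\Su$ and $f$ then decide
the halting problem for $\Su$, and hence $f\notin M$.

Thus $w\notin[\overline{f}H(f)]$ for all $f\in M\cap C$. A finite union of these sets is
clopen and omits $w$, so it also omits an eventually zero sequence.
\end{proof}

\begin{thm}
The system $\FIVEo+\WHBU$ does not prove $\HBU$.
\end{thm}
\begin{proof}
Let $\mathcal{T}_{\tau}$ consist of the objects of type $\tau$ defined by closed terms of
G\"odel's $T$, with constants for all total $\Su$-computable objects of types one and
two. Those of type level at most two are computable in $\Su$, so $\mathcal{T}_{1}=M$. Let
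$\sim$ be equality at type $0$, and let $\Phi\sim\Phi'$ mean that
$\Phi(u)\sim\Phi'(u')$ for all $u\sim u'$ in $\mathcal{T}$. At type one, $\sim$ is
equality. So each constant is related to itself, and by induction on terms so is each
element of $\mathcal{T}$.

The quotient $\mathcal{M}=\mathcal{T}/{\sim}$ is an extensional model of $T$ whose
type-one objects are the elements of $M$. It contains the search operator $\mu^{2}$,
which yields quantifier-free choice $\textsf{QF-AC}^{1,0}$. It also contains $\Su$, which
meets its specification in $\mathcal{M}$ by (F1). Hence $\mathcal{M}$ satisfies
$\FIVEo$.

\smallskip

For $\WHBU$, let $\Psi\in\mathcal{M}$ be represented by a total $\Su$-computable map, and
put $\pi(f)=\sum_{n}f(n)2^{-n-1}$. Let $F(f)$ be the least $n$ with
$2^{-n}<\Psi(\pi(f))$, or $0$ if there is none. For $f\in M\cap C$, such an $n$ exists,
and $\pi$ maps $[\overline{f}F(f)]$ into the interval at $\pi(f)$. As $\pi$ preserves
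measure, Lemma~\ref{cover} for the empty list provides the required intervals.

\smallskip

For the failure of $\HBU$, let $\iota(f)=\sum_{n}2f(n)3^{-n-1}$, and let $H$ be as in
Lemma~\ref{bad}. Put $\Psi(\iota(f))=3^{-H(f)}$, and for $t\notin\iota(C)$ let $\Psi(t)$
be the distance from $t$ to $\iota(C)$. Then $\Psi$ is computable in $\Su$ and lies in
$\mathcal{M}$. The interval at $t$ contains $\iota(f')$ only if $t=\iota(f)$ for some $f$
with $f'\in[\overline{f}H(f)]$. A finite sub-cover in $\mathcal{M}$ would therefore
contradict Lemma~\ref{bad}.
\end{proof}

\section{Discussion and conclusion}\label{disc}
We discuss the origin of the ideas used above, and the scope of the method.

\subsection{Earlier work}
Theorem~\ref{main} and the independence result are due to Normann and Sanders
(\cite{NS3}). Two ideas come from \cite{NS2,NS3}. One is that $\Lambda$ should take the
first suitable sequence along a well-ordering. The other is that a random sequence
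serves almost all parameters at once, which is the idea behind Lemma~\ref{move}.
Lemma~\ref{cover} follows the argument for hyperarithmetical functionals in \cite{NS1},
and the model in Section~\ref{RM} is a variant of the extensional collapse in
\cite{NS3}.

\smallskip

The parameter-free case of Theorem~\ref{good} is Normann's basis theorem (\cite{N20}),
which extends that of Sacks and Tanaka (see \cite[Ch.~IV]{Sa}). The proof of
Lemma~\ref{meas} is the usual capacitability argument, and is also used in \cite{N20}.
The proof of \eqref{bound} is Sacks' bounding argument, versions of which appear in
\cite{N20} and in Carl and Schlicht's work on random forcing over admissible sets
(\cite{CS}).

\smallskip

Our contribution consists of the two reductions (a) and (b) from Section~\ref{intro}.
Because of (R4) and (R5), a single use of the bounding argument handles both the length
of computations and the heights of the well-founded trees they query. No set more
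complicated than an analytic one has to be coded, and no measure of a complement has to
be computed. Because \eqref{lambda} asks only for measure above $1-2^{-k}$, finitely many
points always suffice, so the induction in Theorem~\ref{sim} needs no ordinal bounds.

\subsection{A template}
Section~\ref{constr} uses only Gandy selection, stage comparison, and
Theorem~\ref{good}. The first two hold for every type-two functional that computes
$\exists^{2}$. Hence Theorem~\ref{main} holds with $\Su$ replaced by any such functional
for which almost every $g$ is good. This is one form of the template sought in
\cite[\S5.1]{NS3}, although it does not settle the open problem posed there.

\begin{thebibliography}{99}
\bibitem{CS} M.~Carl and P.~Schlicht, \emph{Randomness via infinite computation and
effective descriptive set theory}, J. Symb. Log. \textbf{83} (2018); arXiv:1612.02982.

\bibitem{G} R.~O.~Gandy, \emph{General recursive functionals of finite type and
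hierarchies of functions}, Ann. Fac. Sci. Univ. Clermont \textbf{35} (1967), no.~4,
5--24.

\bibitem{H} P.~G.~Hinman, \emph{Recursion-Theoretic Hierarchies}, Springer, 1978.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kl} S.~C.~Kleene, \emph{Recursive functionals and quantifiers of finite types
I}, Trans. Amer. Math. Soc. \textbf{91} (1959), 1--52.

\bibitem{Ko} U.~Kohlenbach, \emph{Higher order reverse mathematics}, Reverse Mathematics
2001, Lect. Notes Log., vol.~21, ASL, 2005, 281--295.

\bibitem{LN} J.~Longley and D.~Normann, \emph{Higher-Order Computability}, Springer,
2015.

\bibitem{N18} D.~Normann, \emph{Functionals of type 3 as realisers of classical theorems
in analysis}, Proceedings of CiE 2018, Lecture Notes in Comput. Sci., vol.~10936,
Springer, 2018.

\bibitem{N20} D.~Normann, \emph{Measure-theoretic uniformity and the Suslin functional},
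Computability, doi:10.3233/COM-190248; arXiv:1810.07543.

\bibitem{NS1} D.~Normann and S.~Sanders, \emph{Computability Theory, Nonstandard
Analysis, and their connections}, J. Symb. Log. \textbf{84} (2019); arXiv:1702.06556.

\bibitem{NS2} D.~Normann and S.~Sanders, \emph{The strength of compactness in
Computability Theory and Nonstandard Analysis}, Ann. Pure Appl. Logic \textbf{170}
(2019); arXiv:1801.08172.

\bibitem{NS3} D.~Normann and S.~Sanders, \emph{On the logical and computational
properties of the Vitali covering theorem}, Ann. Pure Appl. Logic,
doi:10.1016/j.apal.2024.103505; arXiv:1902.02756.

\bibitem{Sa} G.~E.~Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{T} H.~Tanaka, \emph{Some results in the effective descriptive set theory}, Publ.
Res. Inst. Math. Sci. Ser.~A \textbf{3} (1967), 11--52.
\end{thebibliography}
\end{document}
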